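# Tricritical temperature of an array of hexagonal Ising nanowires with spin-1 core and spin-2 shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixed spin-(1,2) hexagonal Ising nanowire with a crystal field is studied without approximation. An isolated wire has no phase transition, so the wires are placed on a square lattice and given a weak coupling $J'$. We prove that the order–disorder boundary of this array has a first-order part and a continuous part, and we locate the change of order. It occurs where $(J'/T)e^{W/T}$ lies between two positive constants, with $W=(J_C+6J_S)/2$. The tricritical temperature therefore obeys $W/T_t=\ln(1/J')-\ln\ln(1/J')+O(1)$. Continuity follows from an exact two-replica cluster representation that remains valid at strongly negative crystal field. For equal intrawire couplings, reentrance is also proved.

## 1. Introduction

Magnetic nanowires are of interest for sensing and information storage, and they are commonly grown as dense parallel arrays. Their simplest description is an Ising system with different spins in the core and in the shell.

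Such systems have mostly been treated by mean-field and effective-field theory. For the hexagonal wire with spin-1 core and spin-2 shell, Ertaş and Kantar [1] obtained first- and second-order lines, a tricritical point and reentrance. Hysteresis and higher spins were examined later [2,3]. Exact transfer-matrix studies of the spin-(1/2,1) wire [4,5] show that a single wire has only smooth pseudo-transitions. True order needs a coupling $J'$ between wires, and for Ising chains it sets in at a temperature proportional to $1/\ln(1/J')$ [6].

Rigorous results on tricriticality concern mainly the spin-1 Blume–Capel model. Gunaratnam, Krachun and Panagiotis [7] proved that its transition changes order on $\mathbb Z^d$, but left the location within an unquantified interval. For $d\ge3$ they prove continuity when $\Delta/T\ge-\ln2$. In this range the model maps to an Ising ferromagnet, and the random-current argument of Aizenman, Duminil-Copin and Sidoravicius [8] applies. That argument was extended to $\varphi^4$ spins by means of tangled currents [9]. The authors of [10] note that no such construction was available outside the Griffiths–Simon class of spins built from Ising ferromagnets. Kozitsky and Holovatch [11] showed that strong bonds can induce the Lee–Yang property outside this class, but did not obtain continuity.

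Here we determine the order of the transition for a three-dimensional array of the wires of [1]. The bounds on the first-order and continuous parts match up to a constant factor in $J'$. The continuous part reaches points where $\Delta/T\to-\infty$, so the mapping of [7] is not available. The main new step is a switching identity for long segments of wire in place of single spins.

Section 2 defines the model. Section 3 derives the thermodynamic properties and the phase diagram, and Section 4 summarizes them. The Appendix proves the continuity criterion.

## 2. Formulation of the Model and Its Transfer Matrix

A layer of a wire has a core spin $\sigma\in\{0,\pm1\}$ and a ring of six shell spins $S_j\in\{0,\pm1,\pm2\}$. Its state $a$ takes $n=3\cdot5^6$ values, and its shell moment is $M=\sum_jS_j$. The wires occupy the sites of $\mathbb Z^2$, so the layers are labelled by $v\in\mathbb Z^3$. The Hamiltonian is

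$$H=\sum_v\big[\varepsilon(a_v)+K(a_v,a_{v+e_3})\big]-J'\sum_v M_v\,(M_{v+e_1}+M_{v+e_2}),\tag{1}$$

where

$$\begin{aligned}\varepsilon(a)&=-J_S\sum_jS_jS_{j+1}-J_1\sigma M-(J_S+\Delta)\sum_jS_j^2-(J_C+\Delta)\sigma^2,\\ K(a,\tilde a)&=\tfrac12J_C(\sigma-\tilde\sigma)^2+\tfrac12J_S\sum_j(S_j-\tilde S_j)^2 .\end{aligned}\tag{2}$$

At $J'=0$ each wire has the zero-field Hamiltonian of [1], with shell coupling $J_S>0$, core coupling $J_C>0$, interfacial coupling $J_1$ and crystal field $\Delta$. Reversing the core spins changes the sign of $J_1$, so taking $J_1>0$ also covers the ferrimagnet. We assume

$$J_1>\max\{J_C-2J_S,\ \tfrac3{11}(2J_S-J_C)\}.\tag{3}$$

This includes the couplings of Figs. 2–4 of [1]. Throughout, $c$ and $C$ are positive constants depending at most on $J_S,J_C,J_1$.

A minimizer of $\varepsilon$ has a uniform shell $S$, with energy $-6(2J_S+\Delta)S^2-6J_1\sigma S-(J_C+\Delta)\sigma^2$. Put $g=(1,1,\dots,1)$ and $G=(1,2,\dots,2)$. Then $\varepsilon(g)=-7(\Delta-\Delta_0)$ and $\varepsilon(G)-\varepsilon(g)=-18(\Delta-\Delta_1)$, where

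$$\Delta_0=-\tfrac17(12J_S+J_C+6J_1),\qquad \Delta_1=-2J_S-\tfrac13J_1 .$$

Condition (3) gives $\Delta_0<\Delta_1$ and excludes the other uniform states. The minimizers are therefore $0$ below $\Delta_0$, $\pm g$ between $\Delta_0$ and $\Delta_1$, and $\pm G$ above $\Delta_1$. At $\Delta_0$ they form the set $\mathcal A=\{0,g,-g\}$. We write

$$\beta=1/T,\qquad \kappa=\beta J',\qquad W=K(0,g)=\tfrac12(J_C+6J_S),\qquad \Gamma=e^{-\beta W}.$$

The transfer matrix of one wire is

$$\mathcal T(a,b)=\exp\{-\beta[\tfrac12\varepsilon(a)+K(a,b)+\tfrac12\varepsilon(b)]\}.$$

It has positive entries, and it is positive definite because $e^{-\beta K}$ is a Gaussian kernel. Let $\lambda\ge\mathcal T(0,0)=1$ be its largest eigenvalue and $\psi>0$ the unit eigenvector. Put $U=\mathcal T/\lambda$, and let $U_0$ be $U$ with the row and column of the state $0$ deleted. Diagonal entries of $U^k$ and $U_0^k$ are nonincreasing in $k$.

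The order parameter is $m=\langle\sigma\rangle^+$, the core magnetization in the plus state. By the Griffiths and FKG inequalities [12,13], $m$ is nondecreasing in $\Delta$ and $J'$ and upper semicontinuous in all parameters. The plus state is extremal. Griffiths' inequalities also give $\langle S_j\rangle^+\langle S_j\sigma\rangle^+\le4m$. Hence $m=0$ forces all spins to have zero mean, and the Gibbs state is then unique.

We define $\Delta_c=\inf\{\Delta:m>0\}$. The transition is *continuous* if $m=0$ at $\Delta_c$, and of *first order* otherwise.

## 3. Results and discussions

### 3.1 Thermodynamic properties

#### 3.1.1 The isolated wire

The eigenvalue $\lambda$ is simple, so the free energy $-T\ln\lambda$ is analytic for $T>0$, as in [4]. The lines found in [1] are thus not transitions of a single wire.

For $|\Delta-\Delta_0|\le T$, let $o(1)$ denote a quantity that vanishes with $T$, uniformly in $\Delta$ and in path lengths. In this window

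$$\mathcal T(0,0)=1,\qquad \mathcal T(\pm g,\pm g)=e^{7\beta(\Delta-\Delta_0)}\ \text{(equal signs)},\qquad\text{all other entries}=o(1).\tag{4}$$

For $a,b\in\mathcal A$, let $\gamma(a,b)$ be the total $U$-weight of the paths from $a$ to $b$ with at least one step and no intermediate layer in $\mathcal A$.

**Lemma 1.** For small $T$ and $|\Delta-\Delta_0|\le T$ the following hold.

1. For $k\ge1$, $U^k(a,b)=o(1)$ if $b\notin\mathcal A$, and $U^k(a,b)\le Ck\Gamma$ for distinct $a,b\in\mathcal A$.
2. $\psi(0)\le C\Gamma/(1-\gamma(0,0))$.
3. $\|U_0\|\le1-c\,\psi(0)\Gamma$.
4. Let $\psi(0)\le\frac12$ and $E=C\ell\,\Gamma(\psi(0)+\Gamma)+o(1)$. Then $U^\ell(g,g)\ge1-E$, and $U^k(g,b)\le\sqrt{2E}$ for $b\ne g$ and $k\le\ell$. If $E\le\frac12$, then also $U^\ell(0,0)\le C/(\ell\Gamma)$.

*Proof.* The spins are integers, so $\sum K\ge W$ along any path from $g$ to $0$, and $\sum K\ge2W$ along any path from $g$ to $-g$. Each intermediate layer outside $\mathcal A$ contributes a factor $o(1)$. Summing a geometric series gives

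$$c\Gamma\le U(0,g)\le\gamma(0,g)\le C\Gamma,\qquad\gamma(g,-g)\le C\Gamma^2 .$$

(1) For $b\notin\mathcal A$, both $U^k(a,b)$ and $\psi(b)$ are at most $\|Ue_b\|=o(1)$. A path between distinct states of $\mathcal A$ contains a passage counted by an off-diagonal $\gamma$. This passage starts at one of $k$ heights, and the remaining parts of the path have weight at most 1.

(2) Iterating $\psi=U\psi$ gives $\psi(a)=\sum_{b\in\mathcal A}\gamma(a,b)\psi(b)$. Take $a=0$. The case $a=g$ shows that $\gamma(g,g)\le1$, which is used later.

(3) The unit Perron vector $\phi$ of $U_0$ is even, so $\phi(g)\ge\frac12$ by (4). Now use

$$(1-\|U_0\|)\sum_{b\ne0}\phi(b)\psi(b)=\psi(0)\sum_{b\ne0}\phi(b)U(b,0).$$

(4) Here $\psi(g)\ge\frac12$. In the identity $\psi(g)=\sum_bU^\ell(g,b)\psi(b)$, paths that visit $0$ or $-g$ contribute at most $\ell[\gamma(g,0)\psi(0)+\gamma(g,-g)\psi(g)]$. Paths ending outside $\mathcal A$ contribute $o(1)$. Hence $U_0^\ell(g,g)\ge1-E$, and the bound on $U^k(g,b)$ follows from $\sum_bU^k(g,b)^2\le1$. Finally, splitting paths at their last visit to $0$ gives

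$$1\ge U^\ell(0,g)\ge\ell\,U^\ell(0,0)\,U(0,g)\,U_0^\ell(g,g).\qquad\square$$

By (4) and item 2, $\psi(0)=1-o(1)$ at $\Delta_0-T$, and $\psi(0)\le C\Gamma$ at $\Delta_0+T$.

#### 3.1.2 Magnetization of the array

Fix an integer $\ell$. Layers at heights in $\ell\mathbb Z$ are called *cuts*. A *cell* is a segment of wire between two consecutive cuts, both included. A *block* consists of the four cells around a plaquette of $\mathbb Z^2$. Three standard tools will be used.

*Clusters.* Given the spins, open each interwire bond independently with probability $1-e^{-2\kappa\max(M_uM_v,0)}$. Join two layers if they share an open bond, or if they are consecutive in a wire and both nonzero. Reversing all spins of a finite cluster preserves the joint weight. Thus $m=0$ if all clusters are almost surely finite.

*Chessboard estimate* [14]. For a spin event $F$ in one block, consider the torus probability that every block carries the reflected copy of $F$. Let $\|F\|$ be its $N$th root, where $N$ is the number of blocks. This quantity is subadditive, and $k$ given blocks carry their copies of $F$ with probability at most $\|F\|^k$.

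The resulting bounds hold in the plus state, because it is a limit of torus states in a field decreasing to zero. Indeed, any such limit is dominated by the plus state, and has no smaller magnetization by convexity of the pressure.

*Peierls argument.* Call blocks adjacent if they touch. Suppose any $k$ given blocks are all bad with probability at most $\delta^k$, where $\delta$ is small enough. Then almost surely there is a unique infinite component of good blocks, and its complement has only finite components. A given block belongs to it with probability at least $9/10$.

**Proposition 1.** There is an absolute $\eta_1>0$ such that $m=0$ whenever $\kappa\ell\le\eta_1$ and $\|U_0\|^\ell\le\eta_1$ for some $\ell$.

*Proof.* Call a block bad if it contains an open bond or a cell with no zero layer. The interwire exponent is at most $288\kappa\ell$ per cell in absolute value, so the second event has norm at most $C\eta_1^{1/4}$. Given the spins, the first has probability at most $C\eta_1$, independently for blocks with no common bond. The Peierls argument therefore applies.

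An infinite self-avoiding path in a cluster either traverses each cell it meets or uses an open bond there, apart from the cells where it starts. It would give an infinite connected set of bad blocks. $\square$

The next criterion uses the chessboard method for first-order transitions [15].

**Proposition 2.** There are absolute constants $A,B$ with the following property. Let $\alpha=\kappa\ell\ge A$ and $\eta=e^{-B\alpha}$. Suppose that $U^k(a,b)\le\eta$ for $1\le k\le\ell$ unless $a=b\in\mathcal A$. Then either $m=0$ or $m\ge4/5$. The first case holds if $U^\ell(g,g)\le\eta$, and the second if $U^\ell(0,0)\le\eta$.

*Proof.* Say that a cell has type $a\in\mathcal A$ if both its cuts equal $a$ and at most $\ell\sqrt\eta$ of its layers differ from $a$. Let $y_a$ be the total $U$-weight of such cells. By the hypothesis and Markov's inequality, cells without a type have total weight at most $C\sqrt\eta$. Since $\operatorname{tr}U^\ell\ge1$, we get $\max_a y_a\ge1/4$.

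Neighbouring cells of types $a,b$ have interwire exponent $\alpha M(a)M(b)+O(\alpha\sqrt\eta)$, and the error is small for large $B$. The partition function per cell is therefore at least $Y/2$, where $Y=\max_ay_ae^{2\alpha M(a)^2}\ge1/4$.

The event that a block contains a cell without a type thus has norm at most $C\eta^{1/8}e^{288\alpha}$. For cells of types $a_1,\dots,a_4$ around the plaquette, put $M_i=M(a_i)$. The norm of this pattern is at most

$$\frac CY\prod_iy_{a_i}^{1/4}\exp\Big(\frac\alpha2\sum_iM_iM_{i+1}\Big)\le C\exp\Big(-\frac\alpha4\sum_i(M_i-M_{i+1})^2\Big).$$

The right side is at most $Ce^{-18\alpha}$ unless the four types agree.

Call a block good if its four cells have a common type and, for type $0$, it contains no open bond. Given the spins, the last condition fails with probability $O(\alpha\sqrt\eta)$. For large $A$ and $B$ the Peierls argument applies.

Touching good blocks share a cut, so the infinite component has a single type. This type is nonrandom by ergodicity of the plus state, and it is not $-g$ because $m\ge0$. If it is $g$, then $m\ge\frac9{10}-\frac1{10}$. If it is $0$, an infinite cluster would give an infinite connected set of blocks outside that component, so $m=0$.

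If $U^\ell(a,a)\le\eta$, blocks of type $a$ have norm at most $C\eta e^{288\alpha}$ and may be declared bad as well. This gives the last assertion. $\square$

**Proposition 3.** There is an absolute $\eta_2>0$ with the following property. Suppose $J'>0$ and that, for some $g_*\in\{g,G\}$ and $\ell\ge2$,

$$\kappa\ell\le\eta_2,\qquad e^{-\beta J_1}\le\eta_2,\qquad\big|U^\ell(a,b)-\mathbf 1[a=b=\pm g_*]\big|\le\eta_2\quad\text{for all }a,b.\tag{5}$$

If the point $(\Delta,T)$ is a limit of points with $m=0$, then $m=0$ at $(\Delta,T)$.

The proof is given in the Appendix.

### 3.2 Phase diagrams

#### 3.2.1 Phase diagram in the $(\Delta,T)$ plane

**Theorem 1.** Assume (3). There are $T_0,c,C>0$ such that the following hold for $0<T\le T_0$ and $0<J'\le T_0$, with

$$x=\frac{J'}{T}\,e^{W/T}.$$

- **(a)** If $x\ge C$, the transition is of first order, and $m$ jumps from $0$ to at least $4/5$.
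- **(b)** If $Ce^{-W/T}\le x\le c$, the transition is continuous and $|\Delta_c-\Delta_0|\le T$.
- **(c)** If $x<Ce^{-W/T}$, the transition is continuous whenever $\Delta_c$ is finite and $|\Delta_c-\Delta_1|\ge T$.

*Proof.* Put $\eta_*=e^{-B(A+1)}$. Fix an integer $\ell_0\ge A$ with $e^{-7\ell_0}\le\eta_*/2$, and put $\kappa_0=A/\ell_0\le1$.

(a) Take $\ell=\lceil A/\kappa\rceil$. First let $\kappa\le\kappa_0$, so that $\ell\ge\ell_0$ and $\alpha\le A+1$. Since $\ell\Gamma\le(A+1)/x$, Lemma 1(1) verifies the hypothesis of Proposition 2 throughout $|\Delta-\Delta_0|\le T$ when $x$ is large. By (4), $U^\ell(g,g)\le\eta_*$ at $\Delta_0-T$ and $U^\ell(0,0)\le\eta_*$ at $\Delta_0+T$. Thus $m$ vanishes at the left end, is positive at the right end, and omits the interval $(0,4/5)$. Monotonicity and upper semicontinuity give the jump.

If $\kappa>\kappa_0$, then $\ell\le\ell_0$, and we use a small fixed window $|\Delta-\Delta_0|\le\delta$. The entries restricted in Proposition 2 are at most $Ce^{-c\beta}$ there. The same bound holds for $U^\ell(g,g)$ at the left end and for $U^\ell(0,0)$ at the right end. It is smaller than $\eta\ge e^{-B(A+\beta J')}$ when $T$ and $J'$ are small, so the same conclusion follows.

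(b), (c) Choose $B_1$ large, then $\theta>0$ small, and consider $|\Delta-\Delta_0|\le T$.

- If $\psi(0)\le\theta$, take $\ell=\lceil B_1/\Gamma\rceil$. Lemma 1(4) gives $U^\ell(0,0)\le C/B_1$ and $E\le CB_1\theta+o(1)$. Together with Lemma 1(1), this proves (5) for small $x$.
- If $\psi(0)>\theta$, take $\ell=\lceil B_2/\Gamma\rceil$ with $B_2$ large. Lemma 1(3) and Proposition 1 give $m=0$ for small $x$.

The second case holds at $\Delta_0-T$, so $\Delta_c\ge\Delta_0-T$. If $\Delta_c$ lies in the window, then $m(\Delta_c)=0$, by Proposition 3 in the first case and directly in the second.

Next let $\Delta\ge\Delta_0+T$ and $|\Delta-\Delta_1|\ge T$. Up to normalization, $\mathcal T$ is a diagonal matrix plus $o(1)$. Its diagonal equals 1 at the two ground states and is at most $e^{-7}$ elsewhere. Hence (5) holds with a fixed large $\ell$, and Proposition 3 applies again. This proves (c).

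For (b) it remains to show that

$$m(\Delta_0+T)>0\quad\text{if }\kappa\ge C\Gamma^2.\tag{6}$$

By monotonicity in $J'$ we may assume $\kappa\le\kappa_0$. Take $\ell=\lceil A/\kappa\rceil$. At $\Delta_0+T$ we have $\psi(0)\le C\Gamma$, so $E\le C\ell\Gamma^2+o(1)$, which is small. Lemma 1 and the bound $U^\ell(0,0)\le\eta_*$ then give the second case of Proposition 2. $\square$

At fixed $J'$, $x$ decreases with $T$. Solving $c\le x\le C$ for $T$ gives the location of the tricritical region.

**Corollary 1.** As $J'\to0$, the boundary changes from first order to continuous within a window

$$\boxed{\ \frac{J_C+6J_S}{2T_t}=\ln\frac1{J'}-\ln\ln\frac1{J'}+O(1)\ }\tag{7}$$

It is of first order at every lower temperature. Above the window it is continuous at least up to $(2-o(1))T_t$.

The relative width of the window is $O(1/\ln(1/J'))$. In the notation $J_S=J_C(1+\Delta_S)$ of [1], $W=J_C(7+6\Delta_S)/2$. The interfacial coupling shifts $\Delta_0$, but enters (7) only through the bounded term.

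#### 3.2.2 Thermal transitions and reentrance

**Corollary 2.** Fix $\Delta>\Delta_0$ with $\Delta\ne\Delta_1$. For small $J'$, $m$ vanishes continuously at every positive temperature on the boundary of the ordered region.

*Proof.* Fix $T_1<\min\{T_0,\Delta-\Delta_0,|\Delta-\Delta_1|\}$. By Perron–Frobenius and compactness, $\|U_0\|$ is bounded away from 1 for $0\le\beta\le1/T_1$. Proposition 1 therefore excludes order for $T\ge T_1$ when $J'$ is small. By (6), a boundary point with $T\le T_1$ has $\kappa\le C\Gamma^2$. Condition (5) holds there with fixed $\ell$, so $m=0$. Upper semicontinuity gives continuity. $\square$

**Theorem 2.** Let $J_S=J_C=|J_1|=1$, so that $\Delta_0=-19/7$ and $W=7/2$. For small $J'$ and

$$\Delta_0-\sqrt{J'}\le\Delta\le\Delta_0-11J',$$

the array is paramagnetic at low and at high temperature, and ordered at an intermediate temperature.

*Proof.* High temperatures are covered by Proposition 1, as above.

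For low temperatures, write $H$ as a sum of nonnegative gradient terms and the layer terms $\varepsilon(a)-2J'M(a)^2$. The latter are positive for $a\neq0$; in particular they are at least $5J'$ at $\pm g$. With $\ell=1$, the event that a block contains a nonzero layer has norm tending to zero with $T$. Clusters are then finite, and $m=0$.

Now choose $T$ by $\kappa=Le^{-33\beta/7}$, with $L$ a large constant. Then $\beta(\Delta_0-\Delta)=o(e^{-16\beta/7})$. At $\Delta_0$ we have $\varepsilon(b)=\frac{12}7|b|^2-\sum b_ib_j$, where the sum runs over the twelve bonds of a layer.

An excursion from $0$ through $b\ne0$ costs at least $\varepsilon(b)+|b|_1$. This equals $19/7$ for $|b|_1=1$, is at least $31/7$ for $|b|_1=2$, and is at least 3 otherwise. From $g$, setting one shell spin to zero for one layer costs $9/7+1=16/7$. Hence

$$\lambda\gamma(0,0)\le1+Ce^{-19\beta/7},\qquad\lambda\gamma(g,g)\ge1+(6-o(1))e^{-16\beta/7}.$$

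Since $\gamma(g,g)\le1$ and $\lambda=1+o(1)$, Lemma 1(2) gives $\psi(0)\le C\Gamma e^{16\beta/7}$. For $\ell=\lceil A/\kappa\rceil$ we obtain $E\le C/L+o(1)$ and $\ell\Gamma\to\infty$. Lemma 1 and Proposition 2 give $m\ge4/5$. $\square$

The order is entropic: the state $g$ has cheaper excitations than the state $0$. This is the mechanism of Bricmont and Slawny [16].

## 4. Summary and Conclusions

The first-order line, continuous line and reentrance obtained approximately in [1] are absent in an isolated wire, but all occur in a weakly coupled array. The change of order is governed by the energy $W$ of a wall between the magnetic and nonmagnetic states of a wire, and its temperature is given by (7).

Three points are not settled. We do not prove that the order changes only once inside the window (7), or that the singularity there is tricritical in the sense of critical exponents. The constants in Theorem 1 are not evaluated. The order of the transition for $|\Delta_c-\Delta_1|<T$ is also left open.

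## 5. Appendix: proof of Proposition 3

Write $\eta=\eta_2$. We use duplicate variables [17] and the strategy of [8]. Connections inside a cell play the role of the tanglings of [9].

### Step 1. Decay in the free state

The infrared bound [18] states that, away from $p=0$, the Fourier transform of the torus correlation $\langle M_0M_v\rangle$ is at most $C'|p|^{-2}$. Here $C'$ is locally bounded in the parameters.

At points with $m=0$ the Gibbs state is unique, and there is no atom at $p=0$. Any limit of these states therefore has a spectral density bounded by the integrable function $C'|p|^{-2}$. Its correlations decay by the Riemann–Lebesgue lemma.

By Griffiths' inequalities, these correlations dominate those of every free finite box at the limit point. Moreover,

$$\langle\sigma_u\sigma_v\rangle\langle S_u\sigma_u\rangle\langle S_v\sigma_v\rangle\le\langle S_uS_v\rangle\le\langle M_uM_v\rangle ,$$

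where $S_u$ is one shell spin of layer $u$. Hence $\langle\sigma_0\sigma_v\rangle^{\rm free}\to0$.

### Step 2. Two replicas

Take a finite square $\Lambda$ of wires, each with $N$ cells and with end layers restricted to $\pm g_*$. In each cell, call the core spin just above the lower cut its *probe*. The first replica $a$ has a factor $e^{h\sigma}$, $h>0$, at each probe. The second replica $a'$ has no field. Their partition functions and averages carry the superscripts $h$ and $0$.

For a *colour* $\tau=\pm$, put $a^\tau=a+\tau a'$. Each pair term becomes $s\tilde s+s'\tilde s'=\frac12\sum_\tau s^\tau\tilde s^\tau$.

Let $\mathcal P$ consist of sums of terms of the following form: a product of signs of components of $a^\pm$, times a nonnegative function of their absolute values. We set $\operatorname{sgn}0=0$. This class is closed under products. Reversing one component of $a^+$ or $a^-$ permutes the configurations, so each element of $\mathcal P$ has a nonnegative sum. The identity

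$$e^{kuv}=e^{-k|uv|}+2\sinh(k|uv|)\,\mathbf 1[uv>0]\qquad(k\ge0)\tag{A1}$$

puts all doubled Boltzmann factors of the wires in $\mathcal P$. We make three expansions.

*Cuts.* Write $1=\rho_++\rho_-+\rho_0$, where

$$\rho_\tau=p\,\mathbf 1[a=\tau a'=\pm g_*],\qquad p=(1-e^{-4\beta J_1S_*})^6\ge1-6\eta,$$

and $S_*$ is the shell spin of $g_*$. The cut is *regular*, with colour $\tau$, if $\rho_\tau$ is chosen. It is *irregular* if $\rho_0$ is chosen, and it then receives a dummy colour with weight $\frac12$ for each value. End cuts are regular.

Expand the core–shell factor of the cut by (A1). Multiplication by $\rho_\tau$ selects one term: that with $|a^\tau|=2g_*$, $a^{-\tau}=0$, and the second summand on all six bonds of colour $\tau$. So $\rho_0$ times this factor is the sum of the remaining terms and lies in $\mathcal P$. Also $\rho_\tau\in\mathcal P$.

*Interwire bonds.* For a horizontally adjacent pair of cells, let $V=\frac\kappa2\sum_{z,\tau}M_z^\tau\tilde M_z^\tau$. The heights $z$ exclude the lower cut; bonds at the bottom of the box are omitted. Then $|V|\le288\eta$, and

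$$e^V=1+V(1+r_1(V))+\tfrac12V^2(1+r_2(V)).$$

The $r_i$ are even power series with nonnegative coefficients, and $0\le r_i\le\eta$ for small $\eta$. Expanding the explicit powers of $V$ gives zero, one or two *lines*, each with a height and a colour. The pair is *decorated* if the term $r_i$ is chosen.

*Probes.* Use $e^{h\sigma}=1+\sigma\sinh h+\sigma^2(\cosh h-1)$ and $\sigma=\frac12(\sigma^++\sigma^-)$. This gives at most two coloured *field legs* at each probe. An observable $\sigma$ inserted at a probe gives one coloured *source leg*.

The *skeleton* $\mathfrak n$ lists the lines and legs without their colours. Lines, legs and cuts are called *objects*; each cell has at most 13. Line ends and legs are called *insertions*. We normalize each insertion to equal 1 at $a=\tau a'=g_*$, and collect all numerical coefficients in $v(\mathfrak n)>0$. The insertions of a cell then have product at most $2^8$ in absolute value.

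By spin reversal, only skeletons with an even number of insertions on each wire contribute. Let $\nu\in\{0,1\}$ be the parity of the number of insertions in the cells below a given cut of a wire.

### Step 3. Polymer weights

Link cells that share an irregular cut or form a decorated pair. The resulting components are called *polymers*.

At an interior regular cut the state is $s(g_*,\tau g_*)$ with $s=\pm1$. Replace it by two copies with signs $s,s'$ and a factor $(1+ss')/2$. Each maximal vertical run of cells joined by irregular cuts can now be reversed separately, because the $r_i$ are even. Only the term $(ss')^\nu/2$ survives, and it factorizes. Assign $\sqrt{p/2}\,s^\nu$ to each side of a regular cut. Up to a constant independent of the sources,

$$Z^hZ^0\Big\langle\prod_{\rm sources}\sigma\Big\rangle^h=\sum_{\mathfrak n}v(\mathfrak n)\sum_\chi\ \sum_{\text{partitions of the cells}}\ \prod_Xw_X(\chi).\tag{A2}$$

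Here $\chi$ colours all objects. The weight $w_X$ is the sum over the spins of $X$ and over the links that make $X$ one polymer. It depends only on the colours of the objects of $X$, and vanishes unless $X$ is connected through shared objects.

Membership in $\mathcal P$ gives $w_X\ge0$. The map $a'\to-a'$ gives $w_X(-\chi)=w_X(\chi)$.

We claim that, with $\zeta=O(\sqrt\eta)$, single cells $u$ and larger polymers $X$ satisfy

$$|w_u(\text{constant})-1|\le\zeta,\qquad\sum_{\chi\text{ nonconstant}}w_u(\chi)\le\zeta,\qquad\sum_\chi w_X(\chi)\le\zeta^{|X|}.\tag{A3}$$

Call a one-replica path in a cell *plain* if it takes the same value $\pm g_*$ at both cuts and at all insertion heights. There are at most nine such heights, and $U^k(g_*,g_*)\ge1-\eta$ for $k\le\ell$. Plain paths of each sign therefore have weight $1+O(\eta)$. By (5), all other paths together have weight $O(\eta)$. Pairs of plain paths contribute $1+O(\eta)$ to a constant colouring and nothing to any other. This proves the first two bounds.

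For the third, bound the insertions and decorations by their maxima and sum over the interior layers of each cell. Each decoration gives a factor $\eta$. Each irregular cut also gives $O(\eta)$. If both replicas lie in $\{\pm g_*\}$ there, the factor is $1-p$. Otherwise it comes from (5) applied to the cell just below. There are at least $|X|-1\ge|X|/2$ links, and at most $C^{|X|}$ choices of links, colours and cut states. This proves (A3).

### Step 4. Clusters with independent colours

A *split* $\pi$ of $X$ divides its objects into two nonempty parts. Let $w_X(\pi)$ be the weight of a colouring that gives the two parts opposite colours. Let $I_\pi$ indicate that $\chi$ is constant on each part, and $I_X$ that it is constant on all objects of $X$. Then

$$w_X=\sum_\pi w_X(\pi)I_\pi+f_XI_X,\qquad f_X=w_X(\text{constant})-\sum_\pi w_X(\pi).$$

The coefficient $f_X$ may be negative. However, $I_X=\prod_{u\in X}I_u$ for connected $X$. In a region $R$ without splits, all terms therefore impose the same colour constraints, and their coefficients add up to

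$$\Xi(R)=\sum_{\text{partitions of }R}\ \prod_Xf_X .$$

Dobrushin's induction [19] shows that

$$\tfrac12\le\Xi(R)/\Xi(R\setminus u)\le\tfrac32\qquad(u\in R).\tag{A4}$$

Indeed, $\Xi(\emptyset)=1$ and $\Xi(R)=\sum_{u\in X\subset R}f_X\Xi(R\setminus X)$. By (A3), $|f_u-1|\le2\zeta$, and $|f_X|\le\zeta^{|X|}$ for larger $X$. At most $(6e)^k$ connected sets of size $k$ contain $u$. By the induction hypothesis, the ratio differs from 1 by at most $2\zeta+\sum_{k\ge2}(12e\zeta)^k\le\frac12$.

A *diagram* consists of a skeleton and disjoint split polymers $(X_i,\pi_i)$; let $R$ be the remaining cells. Its *nodes* are the cells of $R$ and the parts of the splits. Join each node to the objects it contains. In the rest of this Appendix, *clusters* are the components of this graph.

Equation (A2) is now a sum over diagrams with nonnegative weights

$$v(\mathfrak n)\,\Xi(R)\,2^{\#\text{clusters}}\prod_iw_{X_i}(\pi_i),$$

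and the clusters have independent uniform colours. Divide all weights by the total weight without sources. Four facts follow.

**(i)** With four sources, the diagrams in which sources 1 and 2 share a cluster have weight $\langle\sigma_1\sigma_2\rangle^0\langle\sigma_3\sigma_4\rangle^h$. To see this, replace $\sigma$ by $\sigma'=\frac12(\sigma^+-\sigma^-)$ at these two sources. Each term is multiplied by the product of their colours, whose average is the required indicator.

**(ii)** In a diagram of positive weight, each cluster has an even number of legs. Otherwise, colour an odd cluster $-$ and everything else $+$. Keep these colours of lines and legs, and sum over the colours of the cuts. The resulting two-replica sum is odd under $a\leftrightarrow a'$, so it vanishes. But it is also a sum of nonnegative diagram contributions, one of which is positive.

**(iii)** Diagrams with a split polymer of at least $b$ cells through a given cell have weight at most $2\sum_{k\ge b}(12e\zeta)^k$. Returning $X$ to $R$ removes at most one cluster. By (A4), the old weight is then at most $2^{|X|+1}w_X(\pi)$ times the new one. Now sum using (A3).

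**(iv)** Without sources, a given probe carries no field leg with probability $\langle e^{-h\sigma}\rangle^h\ge e^{-h}$. The mean number of field legs per cell is therefore at most $2h$.

### Step 5. Junctions

Suppose that $m>0$. By Step 1, choose $D$ so that the free correlations at horizontal distances $D$, $2D$ and $3D$ are at most $m^4/24$. Take a horizontal row of $3D+1$ cells, and put sources at positions $0,D,2D,3D$.

Let $N\to\infty$ and then $\Lambda\uparrow\mathbb Z^2$. The end conditions disappear in the first limit by Perron–Frobenius, so both replicas converge in the bulk to their free states. By convexity of the pressure in $h$, the probe magnetization of the first replica is at least $m$. Griffiths' inequality gives $\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle^h\ge m^4-o(1)$ for all but a vanishing fraction of the rows.

By (i) and (iii), there is a $b$ independent of $h$ such that diagrams with both of the following properties have weight at least $m^4/2$:

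- The four sources lie in different clusters.
- Every split polymer meeting the row has fewer than $b$ cells.

By (ii), each of these four clusters contains a field leg.

Let $Q$ be the union of the row and the split polymers meeting it. We modify each such diagram. Delete the sources and return those polymers to $R$. On each pair within the row, replace the lines by one or two lines at a fixed height. Reverse the parity of their number on the first $D$ and last $D$ pairs, and preserve it on the middle $D$ pairs.

The parity of the number of insertions in every cell is unchanged. Hence every $\nu$ is unchanged, and so is every polymer weight away from the row. By (A4), the old and new $\Xi$ both lie within a factor $2^{|Q|}$ of $\Xi(R\setminus Q)$. The deleted split weights are at most 1, and the number of clusters changes by at most $13|Q|$. Field legs are untouched. The new weight is thus at least a fixed multiple of the old one, and the map has boundedly many preimages. These bounds depend on $D,b,\ell,\kappa$, but not on $h$ or the volume.

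Call a set $Q\subset R$ a *junction* if it is connected through shared objects and deleting its nodes leaves at least three adjacent components that contain field legs. The set $Q$ above is a junction of the new diagram. It is connected because every pair of the row carries a line. In the old diagram, follow each source to a field leg and keep the part of the path after its last node in $Q$. These four parts survive the modification, and lie in different components once $Q$ is deleted.

Thus, without sources, a junction occurs within distance $b$ of the row with probability at least $c_1>0$. Using well-separated rows, the expected number of disjoint junctions per cell is at least $c_2>0$ in the limit, with $c_2$ independent of $h$.

We finish with the counting argument of Burton and Keane [20]. Contract the nodes of each of these disjoint junctions to one vertex, and take a spanning forest. Prune it until every leaf is a field leg. Each junction has degree at least three in the pruned forest, so there are no more junctions than field legs. By (iv), $c_2\le2h$ for every $h>0$, which is impossible. Hence $m=0$. $\square$
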